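\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Fault-Tolerant Spanners by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanner is \emph{$r$-fault tolerant} if it keeps its stretch guarantee
whichever $r$ vertices fail. Dinitz and Krauthgamer [PODC 2011] proved that
for odd $k\ge 3$, every weighted graph has an $r$-fault tolerant $k$-spanner
with $O(r^{2-\frac{2}{k+1}}n^{1+\frac{2}{k+1}}\log n)$ edges. Their proof
passes to random subgraphs and then relies on the Moore bound for graphs of
high girth. So does the simplest proof to date, by Bodwin and Patel
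[PODC 2019].

We give a proof that needs neither step and quotes no other result. It consists
of one inequality about the size of a ball, checked each time the greedy
algorithm inserts an edge. The resulting bound has an explicit constant and
saves a factor of $r$ over the original theorem. The same induction also covers
a deterministic polynomial-time construction.
\end{abstract}

\section{Introduction}

Consider a simple undirected graph $G=(V,E)$ with $n$ vertices and positive
edge-lengths, and write $d_H$ for shortest-path distance in a subgraph $H$.
Given integers $k,r\ge1$, a spanning subgraph $H$ is an \emph{$r$-fault
tolerant $k$-spanner} of $G$ if
\begin{equation}\label{eq:def}
  d_{H\setminus F}(u,v)\le k\cdot d_{G\setminus F}(u,v)
\end{equation}
whenever $F$ is a set of at most $r$ vertices and $u,v\notin F$. We call $k$ the
\emph{stretch}, and the number of edges of $H$ its \emph{size}.

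Asking for \eqref{eq:def} only when $F=\emptyset$ gives the ordinary spanners of
Peleg and Sch\"affer~\cite{PS89}. For $k=2t-1$, the greedy algorithm of
Alth\"ofer et al.~\cite{ADDJS93} finds one of size $O(n^{1+1/t})$. The reason is
the \emph{Moore bound}: a graph with no cycle on $2t$ or fewer edges has
$O(n^{1+1/t})$ edges. Faults were first studied for geometric
spanners~\cite{LNS98}, and then for general graphs by Chechik, Langberg, Peleg,
and Roditty~\cite{CLPR09}, whose size bound is exponential in $r$. Dinitz and
Krauthgamer~\cite{DK11} made the dependence polynomial.

Later work turned to a fault-tolerant version of the greedy algorithm. Bodwin,
Dinitz, Parter, and Vassilevska Williams~\cite{BDPW18} bounded its output by
$\exp(O(t))\cdot r^{1-1/t}n^{1+1/t}$ through an intricate count of walks. Bodwin
and Patel~\cite{BP19} obtained $O(r^{1-1/t}n^{1+1/t})$ with a much shorter
argument, and efficient constructions of the same or nearly the same size
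followed~\cite{DR20,BDR21,Par22}. The proof in~\cite{BP19} is the simplest that
we know of. Like the one in~\cite{DK11}, it has two layers: a probabilistic
reduction to the fault-free case, and a separate theorem that settles that case.
We show that one elementary argument can do the work of both.

\subsection{Results and Techniques}

Our contribution is a new proof of the main theorem of Dinitz and Krauthgamer.

\begin{theorem}[{\cite[Theorem 1.1]{DK11}}]\label{thm:main}
Let $k\ge3$ be odd and let $r\ge1$. Every $n$-vertex graph with positive
edge-lengths has an $r$-fault tolerant $k$-spanner of size
$O(r^{2-\frac{2}{k+1}}n^{1+\frac{2}{k+1}}\log n)$, where the implied constant is
absolute.
\end{theorem}

The proof gives more. For $k=2t-1$ the size is at most
$8\min\{t,\lceil\log_2 n\rceil\}\,r^{1-1/t}n^{1+1/t}$
(Theorem~\ref{thm:greedy}). With $14$ in place of $8$, such a spanner can be
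found deterministically in polynomial time (Corollary~\ref{cor:poly}).

\paragraph{The idea.}
Without faults, the greedy algorithm joins $u$ to $v$ only when they are far
apart. The ball of radius $i$ around $u$ then gains the whole ball of radius
$i-1$ around $v$. Since no ball has more than $n$ vertices, this cannot happen
too often. With faults, the two balls are disjoint only after a small set $F$ is
deleted, and the deletion might destroy most of either ball.

We deal with this by changing how a ball is measured. If balls grow by a factor
$b$ per step, then a deleted vertex at distance $j$ from the center should hide
about $b^{i-j}$ vertices, so we count it with about that weight. Measured in this
way, balls obey a lower bound that is \emph{the same for every set of deleted
vertices}. The induction is therefore free to delete $F$ as well, and it pays
only the weight of $F$.

\paragraph{Comparison with earlier proofs.}
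Dinitz and Krauthgamer take the union of ordinary spanners of
$\Theta(r^3\log n)$ random induced subgraphs, and apply a Chernoff bound and a
union bound over all fault sets. Bodwin and Patel extract from the greedy
algorithm a set of vertex--edge pairs that blocks every short cycle. They then
sample an induced subgraph, prune it to high girth, estimate how many edges
survive, and invoke the Moore bound. The usual proof of that bound in turn passes
to a subgraph of large minimum degree and counts a breadth-first tree.
Lemma~\ref{lem:score} below replaces this whole chain.

The sampling proofs do give things that ours does not. The bound of~\cite{BP19}
has no factor $\min\{t,\log n\}$. Both papers also bound the size in terms of the
best fault-free size, whatever that may be; in~\cite{DK11} this is the conversion
theorem from which Theorem~\ref{thm:main} is derived. We neither use nor reprove
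that conversion, and we do not consider the separate results of~\cite{DK11} on
stretch~$2$ and on distributed algorithms.

\paragraph{Related techniques.}
The algorithms we analyze are known. The greedy algorithm is
from~\cite{BDPW18}. Testing the number of edges on a path rather than its length,
and the polynomial-time test of Section~\ref{sec:poly}, are due to Dinitz and
Robelle~\cite{DR20}. The fault-free ball-growing argument sketched above is the
``greedy clustering'' of Popova and Tzalik~\cite{PT26}.

The work closest to ours is that of Parter, Popova, and Tzalik~\cite{PPT26}, who
extend greedy clustering to vertex faults in order to build
$(\alpha,\beta)$-spanners. They maintain explicit collections of paths and prove
that no small set of vertices meets too many of them. Weighting the deleted
vertices lets us do without such collections, and as far as we know this step is
new. Our rule for orienting edges is the greedy rule of online load
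balancing~\cite{ANR95}. Splitting along a small separator and paying for it on
both sides was suggested by Mader's proof that dense graphs have highly connected
subgraphs~\cite{Mad72}.

\section{General Odd $k$}\label{sec:general}

Fix $k=2t-1$. We assume $r<n$, since otherwise $G$ itself meets all the size
bounds stated above. Call a path \emph{short} if it has at most $k$ edges.
Algorithm~\ref{alg:greedy} is the fault-tolerant greedy algorithm, together with
an orientation that serves only to count the edges. Paths may traverse edges in
either direction, and $\deg^+(u)$ denotes the current out-degree of $u$ in $H$.

\medskip
\begin{algorithm}[H]
\caption{Greedy $r$-fault tolerant $k$-spanner.}\label{alg:greedy}
$H\leftarrow(V,\emptyset)$\;
\ForEach{$\{u,v\}\in E$, in nondecreasing order of length}{
  \If{some $F\subseteq V\setminus\{u,v\}$ with $|F|\le r$ meets every short
      $u$--$v$ path in $H$}{
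    insert $\{u,v\}$ into $H$, and call $F$ its \emph{witness}\;
    orient it away from the endpoint of smaller out-degree, breaking ties
    arbitrarily\;
  }
}
\Return{$H$}\;
\end{algorithm}
\medskip

\begin{theorem}\label{thm:greedy}
Algorithm~\ref{alg:greedy} returns an $r$-fault tolerant $k$-spanner of size at
most
\[
  8\min\{t,\lceil\log_2 n\rceil\}\cdot r^{1-1/t}\,n^{1+1/t}.
\]
\end{theorem}

Since $1/t=2/(k+1)$, this implies Theorem~\ref{thm:main}.

\subsection{A New Invariant}

Set $b=\lceil (n/r)^{1/t}\rceil$ and $D=4rb$. Both are integers, and $b\ge2$.

\begin{definition}\label{def:score}
Let $u\in V$, $X\subseteq V\setminus\{u\}$, and $i\ge1$. For a vertex $x$, let
$j$ be the least number of edges on a $u$--$x$ path in $H$ that has no
\emph{inner} vertex in $X$. If such a path exists and $j\le i$, then $x$
\emph{contributes}
\[
  1 \quad\text{if } x\notin X,
  \qquad\qquad
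  2b^{\,i-j}\quad\text{if } x\in X.
\]
The \emph{score} $S_i(u,X)$ is the sum of all contributions.
\end{definition}

Thus $S_i(u,\emptyset)$ is the number of vertices within $i$ hops of $u$.
Inserting an edge into $H$ never decreases a contribution.

\begin{lemma}\label{lem:score}
Throughout the algorithm, for all $1\le i\le t$, $u\in V$, and
$X\subseteq V\setminus\{u\}$,
\begin{equation}\label{eq:inv}
  S_i(u,X)\ \ge\ b^{\,i-1}\bigl(\deg^+(u)-(i-1)D\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $i=1$ this holds because every neighbor of $u$ contributes at least $1$. For
$i\ge2$ we use induction on the number of edges of $H$. When there are none, the
right-hand side is negative.

Suppose that an edge with witness $F$ is inserted and oriented from $u$ to $v$.
Scores do not decrease, so only the inequalities at $u$ need checking. Let $S$
and $\deg^+$ refer to the graph before the insertion, and $S'$ to the graph after
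it. Let $R=b^{i-1}(\deg^+(u)-(i-1)D)$. We must show that
$S'_i(u,X)\ge R+b^{i-1}$. If $\deg^+(u)<(i-1)D$ then $R+b^{i-1}\le0$, so we may
assume that $\deg^+(v)\ge\deg^+(u)\ge(i-1)D$.

\smallskip\noindent\emph{Case 1: $v\in X$.}
Since $v$ was not yet adjacent to $u$, its contribution rises from at most
$2b^{i-2}\le b^{i-1}$ to $2b^{i-1}$. Hence
$S'_i(u,X)\ge S_i(u,X)+b^{i-1}\ge R+b^{i-1}$.

\smallskip\noindent\emph{Case 2: $v\notin X$.}
The set $Y=X\cup F$ contains neither $u$ nor $v$, so by induction
\[
  S_i(u,Y)\ge R
  \qquad\text{and}\qquad
  S_{i-1}(v,Y)\ge b^{i-2}D=4rb^{i-1}.
\]
The vertices of $F$ contribute to these two scores a total of at most
\begin{equation}\label{eq:F}
  r\,(2b^{i-1}+2b^{i-2})\le 3rb^{i-1}.
\end{equation}
A vertex $x\notin F$ cannot contribute to both. Otherwise its two paths would form
a $u$--$v$ walk that avoids $F$ and has at most $2i-1\le k$ edges, although $F$ is
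a witness. Moreover, whatever $x$ contributes to either score, it contributes at
least as much to $S'_i(u,X)$. Indeed, $x\in X$ if and only if $x\in Y$; a path
from $u$ remains admissible because $X\subseteq Y$; and a path from $v$ extends
to $u$ along the new edge, which adds one to $j$ just as the radius goes from
$i-1$ to $i$. Therefore
\[
  S'_i(u,X)\ \ge\ S_i(u,Y)+S_{i-1}(v,Y)-3rb^{i-1}\ \ge\ R+b^{i-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
We begin with the size. Let $i=\min\{t,\lceil\log_2n\rceil\}$. Then $b^i\ge n/r$,
either by the definition of $b$ or because $b\ge2$. Since
$S_i(u,\emptyset)\le n$, Lemma~\ref{lem:score} shows that every vertex has
\[
  \deg^+(u)\ \le\ (i-1)D+n/b^{i-1}\ \le\ (i-1)D+rb\ \le\ iD.
\]
So $H$ has at most $iDn$ edges, and $D=4rb\le 8r(n/r)^{1/t}$ gives the stated
bound.

For the stretch, let $F$ be any set of at most $r$ vertices, and let $\{u,v\}$ be
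an edge of $G\setminus F$ that was not inserted. When it was examined, $H$ had a
short $u$--$v$ path avoiding $F$, and no edge of that path is longer than
$\{u,v\}$. Replacing each missing edge of a shortest path in $G\setminus F$ by
such a path proves~\eqref{eq:def}.
\end{proof}

\subsection{Polynomial-Time Construction}\label{sec:poly}

The proof of Theorem~\ref{thm:main} is now complete. However, searching for a
witness may take exponential time, whereas the randomized construction
of~\cite{DK11} is efficient. Our induction applies equally to the faster test of
Dinitz and Robelle, and so gives a proof without sampling of their bound
in~\cite{DR20}.

\begin{corollary}\label{cor:poly}
An $r$-fault tolerant $k$-spanner of size at most
$14\min\{t,\lceil\log_2 n\rceil\}\,r^{1-1/t}n^{1+1/t}$ can be computed
deterministically by sorting the edges and running at most $r+1$ breadth-first
searches per edge.
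\end{corollary}

\begin{proof}
Replace the test for $\{u,v\}$ in Algorithm~\ref{alg:greedy} as follows. Start
with $F=\emptyset$. As long as $H\setminus F$ has a short $u$--$v$ path, find one
with the fewest edges and add its inner vertices to $F$. If $r+1$ paths are
found, stop and discard the edge. Otherwise insert it, with witness $F$.

A discarded edge has $r+1$ internally disjoint short paths, and any $r$ faults
outside $\{u,v\}$ miss one of them. So the stretch argument is unchanged.

The witness of an inserted edge still meets every short $u$--$v$ path. It may now
have more than $r$ vertices, but its size was used only in~\eqref{eq:F}. Let $P$
be one of the at most $r$ paths found, and let $F_0\subseteq F$ be the set removed
before $P$ was found. Let $x$ be an inner vertex of $P$, lying $j$ edges from $u$
along $P$. Any $u$--$x$ path with no inner vertex in $Y\supseteq F$ lies in
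$H\setminus F_0$, so by the minimality of $P$ it has at least $j$ edges. The same
holds from $v$. Hence the inner vertices of $P$ contribute at most
\[
  \sum_{j\ge1}2b^{i-j}+\sum_{j\ge1}2b^{i-1-j}
  \ \le\ 4b^{i-1}+4b^{i-2}\ \le\ 6b^{i-1}
\]
to $S_i(u,Y)+S_{i-1}(v,Y)$. Thus the total in~\eqref{eq:F} becomes $6rb^{i-1}$,
and the proofs of Lemma~\ref{lem:score} and Theorem~\ref{thm:greedy} go through
with $D=7rb$.
\end{proof}

\section{Conclusions and Future Work}

Once a deleted vertex is credited with the part of the ball it might hide, the
ball-growing analysis of the greedy spanner handles vertex faults directly. This
proves the theorem of~\cite{DK11} with no reduction to the fault-free case.

Our bound exceeds that of~\cite{BP19} by a factor $O(\min\{t,\log n\})$, because
each unit of radius in~\eqref{eq:inv} uses up $D$ units of out-degree. It would be
interesting to find an equally simple invariant without this loss. We also do not
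know whether a different choice of weights gives a short analysis for edge faults
that reflects their smaller dependence on $r$.

\begin{thebibliography}{ADDJS93}

\bibitem[ADDJS93]{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete \& Computational Geometry}, 9:81--100, 1993.

\bibitem[ANR95]{ANR95}
Y.~Azar, J.~Naor, and R.~Rom.
The competitiveness of on-line assignments.
\emph{Journal of Algorithms}, 18:221--237, 1995.

\bibitem[BDPW18]{BDPW18}
G.~Bodwin, M.~Dinitz, M.~Parter, and V.~Vassilevska Williams.
Optimal vertex fault tolerant spanners (for fixed stretch).
In \emph{SODA}, 2018. arXiv:1710.03164.

\bibitem[BDR21]{BDR21}
G.~Bodwin, M.~Dinitz, and C.~Robelle.
Optimal vertex fault-tolerant spanners in polynomial time.
In \emph{SODA}, 2021. arXiv:2007.08401.

\bibitem[BP19]{BP19}
G.~Bodwin and S.~Patel.
A trivial yet optimal solution to vertex fault tolerant spanners.
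In \emph{PODC}, 2019. arXiv:1812.05778.

\bibitem[CLPR09]{CLPR09}
S.~Chechik, M.~Langberg, D.~Peleg, and L.~Roditty.
Fault-tolerant spanners for general graphs.
In \emph{STOC}, 2009.

\bibitem[DK11]{DK11}
M.~Dinitz and R.~Krauthgamer.
Fault-tolerant spanners: better and simpler.
In \emph{PODC}, 2011. arXiv:1101.5753.

\bibitem[DR20]{DR20}
M.~Dinitz and C.~Robelle.
Efficient and simple algorithms for fault-tolerant spanners.
In \emph{PODC}, 2020. arXiv:2002.10889.

\bibitem[LNS98]{LNS98}
C.~Levcopoulos, G.~Narasimhan, and M.~Smid.
Efficient algorithms for constructing fault-tolerant geometric spanners.
In \emph{STOC}, 1998.

\bibitem[Mad72]{Mad72}
W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend
gro{\ss}er Kantendichte.
\emph{Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem[Par22]{Par22}
M.~Parter.
Nearly optimal vertex fault-tolerant spanners in optimal time: sequential,
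distributed, and parallel.
In \emph{STOC}, 2022. arXiv:2209.02990.

\bibitem[PPT26]{PPT26}
M.~Parter, E.~Popova, and E.~Tzalik.
New fault-tolerant $(\alpha,\beta)$-spanners.
arXiv:2610.33934, 2026.

\bibitem[PS89]{PS89}
D.~Peleg and A.~A. Sch\"affer.
Graph spanners.
\emph{Journal of Graph Theory}, 13:99--116, 1989.

\bibitem[PT26]{PT26}
E.~Popova and E.~Tzalik.
New greedy spanners and applications.
In \emph{ITCS}, 2026. arXiv:2603.17085.

\end{thebibliography}

\end{document}
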